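\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\title{$3nj$-symbols, twisted ladders and the Volume Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\def\mc{\mathbb{C}}
\def\mr{\mathbb{R}}
\def\mz{\mathbb{Z}}
\def\mq{\mathbb{Q}}
\def\md{\mathbb{D}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We determine the exponential growth rate of the colored Jones invariants of all hyperbolic twisted ladders, both at Kashaev's root of unity and at that of Chen and Yang, and show that it is the hyperbolic volume. These invariants include the quantum $3nj$-symbols with equal spins. This proves van der Veen's volume conjecture for a two-parameter family of knotted trivalent graphs containing $K_{3,3}$, all M\"obius ladders, and infinitely many knotted theta-curves and handcuff graphs.
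\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
After the $6j$-symbol, the basic quantities of recoupling theory are the $9j$-symbol and the $3nj$-symbols of the first and second kind (\cite{YLV}). Their quantum versions are the invariants of the following graphs. Take a ladder with $n\geq 1$ rungs, give it $k\in\mz$ half twists and close it up as a braid. We call the result the \emph{twisted ladder} $\Gamma_{n,k}\subset S^3$ (see Definition \ref{def:ladder}). Thus $\Gamma_{n,0}$ is a prism and $\Gamma_{n,1}$ is a M\"obius ladder. In particular $\Gamma_{2,1}$ is the tetrahedron and $\Gamma_{3,1}$ is $K_{3,3}$, the graph of the $9j$-symbol. For $|k|\geq 2$ the rails form a non-trivial torus link, and $\Gamma_{1,k}$ is a knotted theta-curve or handcuff graph.

For odd $N$, let $J_N(\Gamma)$ be the normalized $N$-colored Jones invariant of a trivalent graph $\Gamma$, in the Kauffman variable $A$. We study the following question.

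\begin{question}[Growth of $3nj$-symbols]\label{que:main}
Given $\delta\in[-\frac12,\frac12]$, how fast does $J_N(\Gamma_{n,k})$ grow at $A=\exp(\frac{\pi i}{2(N+\delta)})$ as $N\to\infty$?
\end{question}

The value $\delta=0$ gives the root of unity of Kashaev \cite{Ka} and Murakami--Murakami \cite{MM}. The values $\delta=\pm\frac12$ give $A^2=e^{2\pi i/r}$ with $r=2N\pm1$. This is the root of Chen and Yang \cite{CY}, with the colors that Belletti \cite{Be} conjectured to be extremal for polyhedral graphs.

For the tetrahedron, Question \ref{que:main} was answered by Costantino \cite{Co} when $\delta=0$; see \cite{CM,BDKY} for $\delta=\pm\frac12$. There the invariant is a sum of terms of one sign, so that its largest term gives the growth rate. The triangular prism reduces to two tetrahedra. For a general twisted ladder, fusion gives an oscillating sum which is exponentially smaller than its largest term.

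To state our answer, recall from \cite{Va} that the \emph{outside} of $\Gamma$ is the complement in $S^3$ of $\Gamma$ and of small open balls around its vertices. We call $\Gamma$ \emph{hyperbolic} if its outside has a complete hyperbolic metric of finite volume with geodesic boundary, and we denote this volume by $\Vol(\Gamma)$. The following combines Proposition \ref{prop:geometry} and Theorem \ref{teo:vc} below.

\begin{teo}\label{teo:main}
Let $n\geq1$ and $n+|k|\geq3$. Then $\Gamma_{n,k}$ is hyperbolic, and for every $\delta\in[-\frac12,\frac12]$
$$\lim_{\substack{N\to\infty\\ N\ \mathrm{odd}}}\frac{2\pi}{N}\log\left|J_N(\Gamma_{n,k})\left(e^{\frac{\pi i}{2(N+\delta)}}\right)\right|=\Vol(\Gamma_{n,k}).$$
\end{teo}

The hypothesis excludes only three planar graphs, none of them hyperbolic: the theta graph, the handcuff graph, and two circles joined by two edges.

Our main application concerns the extension of the Volume Conjecture of \cite{Ka,MM} to graphs, which we state in the hyperbolic case.

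\begin{conj}[van der Veen \cite{Va}]\label{conj:vdv}
For every hyperbolic trivalent graph $\Gamma\subset S^3$,
$$\lim_{\substack{N\to\infty\\ N\ \mathrm{odd}}}\frac{2\pi}{N}\log\left|J_N(\Gamma)\left(e^{\frac{\pi i}{2N}}\right)\right|=\Vol(\Gamma).$$
\end{conj}

Van der Veen proved his conjecture for the planar graphs obtained from the tetrahedron by blowing up vertices into triangles, and for graphs augmented by unknotted rings. In those cases the volume comes from regular ideal octahedra, and the invariant is essentially a power of one $6j$-symbol. Versions for planar graphs with varying colors were proved by Costantino, Gu\'eritaud and van der Veen \cite{CGV} and, at the Chen--Yang root, by Belletti \cite{Be} and Belletti and Yang \cite{BY}, for certain polyhedra assembled from tetrahedra. We know of no earlier case of a connected non-planar hyperbolic graph with vertices. From Theorem \ref{teo:main} we obtain (Corollary \ref{cor:sums}):

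\begin{teo}
Conjecture \ref{conj:vdv} holds for all hyperbolic twisted ladders and for all their iterated vertex sums.
\end{teo}

We do not prove the conjecture for arbitrary graphs: our argument needs the axis of the ladder.

The proof views the $6j$-symbol of a rung as a polynomial in one variable. All its zeros lie on a half-line, and on another half-line it is a sum of positive terms. These two facts give its growth in the whole slit plane (Theorem \ref{teo:asymptotics}), which is enough to apply the saddle point method for every $n$ and $k$ without numerical estimates.

\medskip
{\bf Notation.}
Throughout, $N=2\nu+1\geq3$ and $\delta\in[-\frac12,\frac12]$ is fixed. We put
$$M=N+\delta,\qquad h=\pi/M.$$
We write $v_8=4\int_0^{\pi/4}\log\cot t\,dt$ for the volume of the regular ideal octahedron. The variable $\alpha=x+iy$ usually lies in the strip $\Sigma=\{|x|<\pi\}$. Since $\Gamma_{n,-k}$ is the mirror image of $\Gamma_{n,k}$, we assume $k\geq0$ from now on.

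\section{Twisted ladders and ideal octahedra}\label{sec:geometry}
This section constructs the hyperbolic structure of $\Gamma_{n,k}$. We remove the axis of the ladder, cut what is left into $2n$ octahedra, and deform them until the axis is filled back in.

\subsection{Cutting a ladder into blocks}
Let $\md\subset\mc$ be the open unit disc. Identify $\md\times S^1$ in the standard way with the complement of an unknot in $S^3$, called the \emph{axis}.

\begin{defi}\label{def:ladder}
In $\md\times[0,n]$ take the \emph{rails} $\{\pm\frac12\}\times[0,n]$ and the \emph{rungs} $[-\frac12,\frac12]\times\{m-\frac12\}$, $m=1,\ldots,n$. The twisted ladder $\Gamma_{n,k}$ is the image of their union under $(\zeta,t)\mapsto(e^{\pi ikt/n}\zeta,e^{2\pi it/n})$.
\end{defi}

Let $Y$ be the outside of $\Gamma_{n,k}$ minus the axis. The twice punctured discs at integer heights cut $Y$ into $n$ \emph{blocks}, each containing one rung. Topologically these are the $D$-blocks of \cite{Co}. The plane $\{\zeta\in\mr\}$ cuts a block into two halves, and each half is a combinatorial ideal octahedron.

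We name the ideal vertices as follows: $a$ is the axis, $b$ is the rung, and $r_1,r_2,r_3,r_4$ are the lower left, lower right, upper right and upper left half-rails. The faces $ar_1r_2$ and $ar_3r_4$ are halves of the bottom and top discs. The faces $br_2r_3$ and $br_4r_1$ are halves of the spheres around the two vertices. The other four faces lie in the cutting plane, and the block is the double of the octahedron along them.

The top disc of each block is glued to the bottom disc of the next. The last gluing is the rotation by $k\pi$, which preserves or exchanges the two half discs.

\subsection{Deforming the octahedra}
For $\alpha=x+iy\in\Sigma$ put
$$w=e^{-i\alpha/2},\qquad T=\tan\frac{\pi+\alpha}{4}=\frac{\cos\frac x2+i\sinh\frac y2}{\cosh\frac y2-\sin\frac x2}.$$
Both numbers have positive real part, and
\begin{equation}\label{eq:wT}
w=\frac{1-iT}{T-i},\qquad \frac1T=\frac{1-iw}{w-i}.
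\end{equation}
Let $\ell(\alpha)=2\log T=u+iv$, with the principal branch. This function is odd and holomorphic, and
\begin{equation}\label{eq:uv}
\ell'(\alpha)=\frac1{\cos\frac\alpha2},\qquad \tanh\frac u2=\frac{\sin\frac x2}{\cosh\frac y2},\qquad \tan\frac v2=\frac{\sinh\frac y2}{\cos\frac x2}.
\end{equation}
In particular $\re\ell'>0$ on $\Sigma$. We define the even function
$$W(\alpha)=v_8-\frac12\int_0^\alpha\ell(t)\,dt.$$
The only singularities of $\ell$ on $\overline\Sigma$ are logarithmic ones at $\pm\pi$, so $W$ extends continuously to $\overline\Sigma$. The definition of $v_8$ gives $W(\pm\pi)=0$. Since $\partial_y\re W=v/2$, we get
\begin{equation}\label{eq:sides}
\re W(\pm\pi+iy)=\frac\pi2|y|.
\end{equation}

\begin{defi}
For $\alpha\in\Sigma$ let $\tau=i\cos\frac\alpha2$, and place the vertices in $\mc\cup\{\infty\}$ at
$$b=\infty,\quad a=\frac{1+iw}2,\quad r_1=\tau,\quad r_2=0,\quad r_3=1,\quad r_4=1+\tau.$$
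The octahedron $O(\alpha)$ is the union of the four ideal tetrahedra $abr_mr_{m+1}$, with indices modulo $4$.
\end{defi}

By \eqref{eq:wT}, the shapes $z_m=(r_{m+1}-a)/(r_m-a)$ of these tetrahedra at the edge $ab$ are
\begin{equation}\label{eq:shapes}
z_1=iw,\qquad z_2=i/T,\qquad z_3=i/w,\qquad z_4=iT.
\end{equation}
They lie in the upper half plane for \emph{every} $\alpha\in\Sigma$, and their logarithms add up to $2\pi i$.

\begin{lemma}\label{lem:volume}
$\Vol(O(\alpha))=\re W(\alpha)-\frac12yv$.
\end{lemma}
\begin{proof}
Both sides equal $v_8$ at $\alpha=0$, and the differential of the right hand side is $-\frac12(u\,dx+y\,dv)$. The volume of an ideal tetrahedron of shape $z$ is the Bloch--Wigner function $D(z)$, for which $dD=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$ (see \cite{Za}). Hence for $\re s>0$
$$d\big(D(is)+D(i/s)\big)=\log|s|\,d\arg Q-\log|Q|\,d\arg s,\qquad Q=\frac{1-is}{1-i/s}.$$
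By \eqref{eq:wT}, $Q=Tw$ if $s=T$, and $Q=w/T$ if $s=w$. Now $\log T=\frac12(u+iv)$ and $\log w=\frac12(y-ix)$. In both cases the expression above is therefore $-\frac14(u\,dx+y\,dv)$, and we add the two.
\end{proof}

\subsection{Filling the axis}
\begin{lemma}\label{lem:saddle}
If $n\geq1$ and $n+k\geq3$, the equation
\begin{equation}\label{eq:filling}
n\,\ell(\alpha)+ik\alpha=2\pi i
\end{equation}
has exactly one solution $\alpha_0=x_0+iy_0$ in $\Sigma$, and $y_0>0$.
\end{lemma}
\begin{proof}
The derivative of the left hand side has positive real part on the convex set $\Sigma$, so the left hand side is injective. Equation \eqref{eq:filling} says that $nu=ky$ and $nv+kx=2\pi$. By \eqref{eq:uv} the first condition reads
$$\sin\frac x2=\cosh\frac y2\,\tanh\frac{ky}{2n}.$$
If $k>0$, the right hand side increases from $0$ and reaches $1$ at some $y_1$. This defines an arc $y\mapsto x(y)+iy$ in $\Sigma$, for $0<y<y_1$. If $k=0$, take $x(y)=0$ and $y_1=\infty$. By \eqref{eq:uv}, along this arc $nv+kx$ tends to $0$ as $y\to0$ and to $(n+k)\pi>2\pi$ as $y\to y_1$. So it takes the value $2\pi$.
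\end{proof}

We now introduce the function
$$\Phi(\alpha)=nW(\alpha)-\frac{ik}{4}\alpha^2+i\pi\alpha.$$
Its critical point equation is \eqref{eq:filling}, and $\re\Phi''=-\frac n2\re\ell'<0$ on $\Sigma$.

\begin{prop}\label{prop:geometry}
If $n\geq 1$ and $n+k\geq3$, then $\Gamma_{n,k}$ is hyperbolic and
$$\Vol(\Gamma_{n,k})=2n\Vol(O(\alpha_0))=2\re\Phi(\alpha_0).$$
\end{prop}
\begin{proof}
In each block, realize one octahedron as $O(\alpha)$ and the other as the mirror image of $O(\bar\alpha)$. The shapes in the second one are $1/\overline{z_m(\bar\alpha)}$. So all $8n$ tetrahedra are positively oriented and their shapes are holomorphic on $\Sigma$. Consequently it suffices to compute the logarithmic edge equations and holonomies for real $\alpha$.

\emph{Edges.} For real $\alpha$, the points $r_1,\ldots,r_4$ form a rectangle, so the dihedral angles of $O(\alpha)$ at the edges $br_m$ are right. The angle at $r_mr_{m+1}$ is $\arg z_m$. The remaining angles are determined by the fact that the four angles at $r_m$ add up to $2\pi$. We find
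$$\tfrac\pi2\ \text{ at } br_m,\ r_2r_3,\ r_4r_1;\qquad
\tfrac{\pi+\alpha}2\ \text{ at } ar_1,\ ar_2,\ r_3r_4;\qquad
\tfrac{\pi-\alpha}2\ \text{ at } ar_3,\ ar_4,\ r_1r_2.$$
The two octahedra of a block are mirror images. At an edge of angle $\theta$, the logarithms of the shapes in the block therefore add up to $2i\theta$. Gluing two discs matches an angle $\frac{\pi+\alpha}2$ with an angle $\frac{\pi-\alpha}2$. So the total is $2\pi i$ at each interior edge of $Y$, and $\pi i$ at each edge of $\partial Y$.

These identities persist on $\Sigma$. For each $\alpha\in\Sigma$ we obtain a hyperbolic structure on $Y$ whose boundary components consist of two ideal triangles glued with no bending and no shearing. They are complete, totally geodesic thrice punctured spheres. The link of the end along an edge of $\Gamma_{n,k}$ is an annulus bounded by cusp curves of these spheres. Its holonomy is generated by a translation, so this end is complete.

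\emph{The axis.} For real $\alpha$, the link of $a$ in $O(\alpha)$ is an isosceles trapezoid with bases in the faces $ar_1r_2$ and $ar_3r_4$. Sending $a$ to $\infty$ shows that the ratio of the bases is
$$\frac{|r_1-a|\,|r_2-a|}{|r_3-a|\,|r_4-a|}=T^2=e^{\ell}.$$
The torus around the axis is tiled by $2n$ such trapezoids. Let $\mathcal H$ be its logarithmic holonomy, a homomorphism on its first homology group.

The boundary $\lambda$ of a disc consists of two equal bases, which meet at angle $\pi+\alpha$ at both ends. Hence $\mathcal H(\lambda)=\pm2i\alpha$. The symmetry axes of the trapezoids form a straight multicurve $c$, and $\mathcal H(c)=\pm2n\ell(\alpha)$. The multicurve $c$ meets each disc boundary in two opposite points and turns with the ladder. It is thus homologous to $2\mu\pm k\lambda$, where $\mu$ is the meridian of the axis. So on all of $\Sigma$
$$\mathcal H(\mu)=\pm\big(n\ell(\alpha)\pm ik\alpha\big),$$
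with signs depending only on orientation conventions.

For $\alpha=\alpha_0$ or $\alpha=\bar\alpha_0$, according to the inner sign, we get $\mathcal H(\mu)=\pm2\pi i$. When positively oriented ideal tetrahedra satisfy the edge equations and this condition, the metric completion is a smooth hyperbolic structure on the Dehn filling along $\mu$, of the same volume (\cite[Chapter 4]{Th}, \cite{NZ}). This filling is the outside of $\Gamma_{n,k}$.

By Lemma \ref{lem:volume}, $O(\alpha_0)$ and $O(\bar\alpha_0)$ have equal volumes, which gives the first equality. For the second, $nv+kx=2\pi$ at $\alpha_0$, so that at this point
$$\re\Phi=n\re W+\tfrac k2xy-\pi y=n\left(\re W-\tfrac12yv\right).\qedhere$$
\end{proof}

\begin{example}\label{ex:k33}
Equation \eqref{eq:filling} implies $T^n(1+iT)^k+(T+i)^k=0$. For $K_{3,3}=\Gamma_{3,1}$ the relevant root satisfies $T+T^{-1}=\frac12(\sqrt7+i)$, and the volume is approximately $16.00$. For the handcuff graph $\Gamma_{1,2}$ and the theta-curve $\Gamma_{1,3}$ one finds approximately $3.66$ and $5.33$; compare the census \cite{HHMP}.
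\end{example}

\section{The asymptotics of $6j$-symbols with one complex spin}
Here we express the action of a rung through a polynomial, locate the zeros of this polynomial, and show that its growth is governed by the function $W$ of Section \ref{sec:geometry}.

\subsection{Rungs and $q$-Racah polynomials}
Let $q=A^2$, $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $[m]!=[1]\cdots[m]$. We use the skein calculus of \cite{MV}. The bracket $\langle\Gamma\rangle_N$ is computed by putting the Jones--Wenzl idempotent on $N-1$ strands on each edge. For non-split $\Gamma$ one sets $J_N(\Gamma)=\langle\Gamma\rangle_N/[N]$, as in \cite{Va}. When $|A|=1$, its modulus does not depend on the framing. For the theta graph it equals
$$\vartheta_N=(-1)^{\nu}\frac{[3\nu+1]!\,[\nu]!^3}{[2\nu]!^3\,[N]}.$$

Let $\mathcal E$ be the skein algebra, over $\mq(A)$, of a rectangle with two points colored $N-1$ at the bottom and two at the top. Let $\tr$ denote the braid closure. The algebra $\mathcal E$ has a basis of orthogonal idempotents $E_0,\ldots,E_{N-1}$, where $E_j$ fuses the two strands into the color $2j$, and $\tr E_j=[2j+1]$. A second basis is $H_0,\ldots,H_{N-1}$, where $H_\rho$ consists of two vertical strands joined by a rung colored $2\rho$.

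Put $b_m=-[N+m][N-m]$ and
\begin{equation}\label{eq:racah}
P_\rho(\xi)=\sum_{s=0}^{\rho}\frac{[\rho+s]!}{[\rho-s]!\,[s]!^2}\prod_{m=1}^s\frac{\xi-[m][m-1]}{b_m}.
\end{equation}
These are the $q$-Racah polynomials of \cite[\S14.2]{KLS} with base $q^2$ and parameters $(1,1,q^{-2N},q^{2N})$. For $0\leq\rho\leq N-1$ they are orthogonal, with non-zero norms, for the weights $[2j+1]$ at the points $\xi_j=[j][j+1]$, $0\leq j\leq N-1$. Their three-term recurrence is
\begin{equation}\label{eq:recurrence}
\xi P_\rho=a_\rho P_{\rho+1}-(a_\rho+c_\rho)P_\rho+c_\rho P_{\rho-1},
\end{equation}
where $c_0=0$ and otherwise
$$a_\rho=\frac{[\rho+1]^2\,b_{\rho+1}}{[2\rho+1][2\rho+2]},\qquad c_\rho=\frac{[\rho]^2\,b_\rho}{[2\rho][2\rho+1]}.$$
The next lemma is a case of the classical relation between $6j$-symbols and $q$-Racah polynomials (\cite{KR}). We prove it in order to fix the normalization.

\begin{lemma}\label{lem:rung}
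$H_\nu=\vartheta_N\sum_{j=0}^{N-1}P_\nu(\xi_j)E_j$.
\end{lemma}
\begin{proof}
Let $L\in\mathcal E$ be a loop colored $1$ around both strands. It acts on $E_j$ by $-(q^{2j+1}+q^{-2j-1})$. These numbers are distinct and depend affinely on $\xi_j$.

The diagram of $L^m$ meets the vertical middle line of the rectangle in $2m$ points. By fusion, $L^m$ lies in the span of $H_0,\ldots,H_m$. Since $1,L,\ldots,L^{N-1}$ are independent, $H_\rho$ is a polynomial of degree $\rho$ in $L$. Moreover $\tr(H_\rho H_{\rho'})=0$ for $\rho\neq\rho'$, because the inner rail is then a bubble joining two different colors.

By uniqueness of orthogonal polynomials, $H_\nu$ is a multiple of $\sum_j P_\nu(\xi_j)E_j$. As $P_\nu(\xi_0)=1$, the factor is $\tr(H_\nu E_0)$. This is the theta graph divided by $[N]$.
\end{proof}

From now on $q=e^{ih}$, so that $[t]=\sin(th)/\sin h$. This is positive for real $0<t<M$. Since $[N+m]=-[m-\delta]$ and $[N-m]=[m+\delta]$, we have
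\begin{equation}\label{eq:positive}
b_m=[m-\delta][m+\delta]>0\quad(1\leq m\leq\nu),\qquad
|\vartheta_N|=\prod_{m=1}^\nu\frac{[m][m-\delta]}{[m+\delta]^2}.
\end{equation}

\begin{defi}
The \emph{rung polynomial} is $p_N(X)=P_\nu\left(\dfrac{X+\cos h}{2\sin^2h}\right)$.
\end{defi}

It is real and has degree $\nu$. The change of variable is chosen so that
\begin{equation}\label{eq:nodes}
P_\nu(\xi_j)=p_N(\cos\alpha_j),\qquad \alpha_j=(2j+1)h-\pi=(2(j-\nu)-\delta)h.
\end{equation}
Here and in the proof of Proposition \ref{prop:integral}, $\alpha_j$ denotes these nodes; elsewhere $\alpha_0$ is the solution of \eqref{eq:filling}. Using $\nu h=\frac\pi2-\frac{1+\delta}2h$, formula \eqref{eq:racah} becomes
\begin{equation}\label{eq:sum}
p_N(X)=\sum_{s=0}^\nu\ \prod_{m=1}^s\frac{\cos\big((m-\frac{1+\delta}2)h\big)\cos\big((m-\frac{1-\delta}2)h\big)\,\big(X+\cos((2m-1)h)\big)}{2\sin^2(mh)\,\sin((m-\delta)h)\,\sin((m+\delta)h)}.
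\end{equation}

\subsection{Growth in the slit plane}
We first locate the zeros. Positivity of such recurrences for $q$ on the unit circle was studied by Spiridonov and Zhedanov \cite{SZ}. What matters for us is that it lasts up to the degree $\nu$.

\begin{prop}\label{prop:zeros}
All the zeros of $p_N$ are real and at most $-\cos h$.
\end{prop}
\begin{proof}
Let $P_\nu(\xi)=0$. By \eqref{eq:recurrence}, the non-zero vector $(P_0(\xi),\ldots,P_{\nu-1}(\xi))$ is an eigenvector, with eigenvalue $\xi$, of the $\nu\times\nu$ tridiagonal matrix with rows $(c_\rho,-a_\rho-c_\rho,a_\rho)$. By \eqref{eq:positive} and the inequality $2\nu<M$, the numbers $a_0,\ldots,a_{\nu-1}$ and $c_1,\ldots,c_{\nu-1}$ are positive. The matrix is therefore conjugate to a real symmetric one, and $\xi$ is real. Gershgorin's theorem gives $\xi\leq0$.
\end{proof}

The cosine maps $\Sigma$ onto $\Omega=\mc\setminus(-\infty,-1]$, and it maps $\overline\Sigma$ properly onto $\mc$. Since $W$ is even and satisfies \eqref{eq:sides}, there is a continuous function $R:\mc\to\mr$ with $R(\cos\alpha)=\re W(\alpha)$ on $\overline\Sigma$. Let $\log p_N$ denote the branch on $\mc\setminus(-\infty,-\cos h]$ which is real for $X>1$.

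\begin{teo}\label{teo:asymptotics}
As $N\to\infty$, the following hold:
\begin{enumerate}
\item $h\log p_N(\cos\alpha)\to W(\alpha)$, uniformly on compact subsets of $\Sigma$;
\item $h\log|p_N(X)|\leq R(X)+o(1)$, uniformly on compact subsets of $\mc$;
\item $h\log|\vartheta_N|\to0$.
\end{enumerate}
\end{teo}
\begin{proof}
We begin with $X=\cosh y$, $y>0$. All the terms of \eqref{eq:sum} are then positive. As in \cite{Co}, the sum has the growth rate of its largest term, since there are only $\nu+1$ terms.

The logarithm of the $s$-th term, multiplied by $h$, is a combination of Riemann sums of step $h$. The integrands are a smooth function and the monotone integrable functions $\log\sin t$ and $\log\cos t$, and the nodes stay at distance at least $h/4$ from the singularities. Uniformly in $s$, it thus equals $F(sh,y)+o(1)$, where
$$F(\sigma,y)=\int_0^\sigma\log\frac{\cos^2t\,(\cosh^2\frac y2-\sin^2t)}{\sin^4t}\,dt,\qquad 0\leq\sigma\leq\frac\pi2.$$
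The same comparison, applied to \eqref{eq:positive}, proves (3).

The integrand of $F$ decreases in $t$ and vanishes when $\tan t=\cosh\frac y2$. Call this point $\sigma(y)$. Then $h\log p_N(\cosh y)$ tends to $f(y)=F(\sigma(y),y)$. We have $f(0^+)=4\int_0^{\pi/4}\log\cot t\,dt=v_8$, and
\begin{align*}
f'(y)&=\int_0^{\sigma(y)}\frac{\sinh\frac y2\cosh\frac y2\ dt}{\cosh^2\frac y2\cos^2t+\sinh^2\frac y2\sin^2t}\\
&=\arctan\left(\tanh\tfrac y2\,\tan\sigma(y)\right)=\arctan\left(\sinh\tfrac y2\right).
\end{align*}
By \eqref{eq:uv} this is also the derivative of $y\mapsto W(iy)$. Hence $f(y)=W(iy)$.

We pass to complex $X$ by the argument of Yang and Lee \cite{YL}. By Proposition \ref{prop:zeros} and the bound $h\nu<\pi/2$,
$$\left|h\,\frac{p_N'(X)}{p_N(X)}\right|\leq\frac{\pi}{2\operatorname{dist}(X,(-\infty,-\cos h])}.$$
So on each compact subset of $\Omega$ the functions $h\log p_N$ are, for large $N$, holomorphic and uniformly bounded. They converge for $X>1$. By Vitali's theorem they converge locally uniformly on $\Omega$. The limit, composed with the cosine, agrees with $W$ on the positive imaginary axis and hence on $\Sigma$. This proves (1).

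For (2), fix $\epsilon>0$. Where $|\im X|\geq\epsilon$ the bound follows from the convergence just proved. If $|\im X|<\epsilon$, then $|p_N(X)|\leq|p_N(\re X+i\epsilon)|$, because the zeros are real. Hence $h\log|p_N(X)|\leq R(\re X+i\epsilon)+o(1)$, uniformly for bounded $X$. Since $R$ is continuous and $\epsilon$ is arbitrary, (2) follows.
\end{proof}

\section{The Volume Conjecture for twisted ladders}
We now write the invariant of $\Gamma_{n,k}$ as a single contour integral. Its dominant saddle point turns out to be the point $\alpha_0$ which defines the hyperbolic structure.

\subsection{An integral formula for the Jones invariants}
Consider the odd entire function
$$g_N(\alpha)=\sin\alpha\ \exp\left(-\frac{ik\alpha^2}{4h}\right)p_N(\cos\alpha)^n.$$
We turn the fusion sum into an integral by residues, a device used for the figure eight knot by Andersen and Hansen \cite{AH}.

\begin{prop}\label{prop:integral}
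Let $C$ be a path from $-Nh$ to $Nh$ whose interior lies in the open upper half plane. At $A=e^{ih/2}$,
$$|J_N(\Gamma_{n,k})|=|\vartheta_N|^n\,\frac{M}{2\pi}\,\frac{\sin\pi\delta}{\sin h\delta}\,\left|\int_C\frac{g_N(\alpha)\,d\alpha}{\cos M\alpha-\cos\pi\delta}\right|,$$
where the quotient of sines is read as $M$ if $\delta=0$.
\end{prop}
\begin{proof}
Suppose first that $\delta\neq0$. A half twist acts on $E_j$ by $(-1)^jq^{\pm j(j+1)}$, times a power of $A$ independent of $j$ (\cite{MV}). By Lemma \ref{lem:rung},
$$|J_N(\Gamma_{n,k})|=\frac{|\vartheta_N|^n}{|[N]|}\left|\sum_{j=0}^{N-1}[2j+1]\,(-1)^{kj}q^{-kj(j+1)}P_\nu(\xi_j)^n\right|.$$
The sign in the exponent is immaterial, since the other factors are real. With $\alpha_j$ as in \eqref{eq:nodes}, we have $[2j+1]=-\sin\alpha_j/\sin h$ and $[N]=\sin h\delta/\sin h$. Also $hj(j+1)-\pi j$ differs from $\alpha_j^2/4h$ by a real constant. Therefore
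$$|J_N(\Gamma_{n,k})|=|\vartheta_N|^n\left|\frac{S}{\sin h\delta}\right|,\qquad S=\sum_{t=-\nu}^{\nu}g_N((2t-\delta)h).$$

The function $(\cos M\alpha-\cos\pi\delta)^{-1}$ has simple poles at $(2t\pm\delta)h$, $t\in\mz$, with residues $\mp(M\sin\pi\delta)^{-1}$. The poles between $-Nh$ and $Nh$ are those with $|t|\leq\nu$. Since $g_N$ is odd, the residues of the integrand at these poles add up to $2S/(M\sin\pi\delta)$.

The path $C$ and its image under $\alpha\mapsto-\alpha$ form a loop going once clockwise around these poles. The integrand is odd, so the two paths contribute equally. Hence the integral over $C$ equals $-2\pi iS/(M\sin\pi\delta)$, which gives the formula.

For fixed $N$, the right hand side of the formula is continuous at $\delta=0$. So the rational function $J_N(\Gamma_{n,k})$ has no pole there, and the formula holds for $\delta=0$ as well.
\end{proof}

\begin{rem}
By Theorem \ref{teo:asymptotics}, the largest terms of $S$ have growth rate $2nv_8$. For $K_{3,3}$ this is about $21.98$, while the volume is about $16.00$ (Example \ref{ex:k33}). The cancellation cannot be ignored.
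\end{rem}

\subsection{The saddle point}
\begin{teo}\label{teo:vc}
Let $n\geq1$ and $n+k\geq3$. Then, as $N\to\infty$ through odd values,
$$\frac{2\pi}{N}\log\left|J_N(\Gamma_{n,k})(e^{ih/2})\right|\longrightarrow2\re\Phi(\alpha_0)=\Vol(\Gamma_{n,k}).$$
\end{teo}
\begin{proof}
Let $I_N$ be the integral of Proposition \ref{prop:integral}. By Theorem \ref{teo:asymptotics}(3), the factor in front of it is $e^{o(N)}$. In view of Proposition \ref{prop:geometry}, it suffices to show that $h\log|I_N|\to\re\Phi(\alpha_0)$.

Put
$$\Phi_N(\alpha)=nh\log p_N(\cos\alpha)-\frac{ik}4\alpha^2+i\pi\alpha.$$
By Theorem \ref{teo:asymptotics}(1), $\Phi_N\to\Phi$ locally uniformly on $\Sigma$, with all derivatives. By Hurwitz's theorem, $\Phi_N$ has critical points $\beta_N\to\alpha_0$. Let $y_N=\im\beta_N$, which tends to $y_0>0$. We integrate along the broken line $C_N$ with vertices
$$-Nh,\qquad -Nh+iy_N,\qquad Nh+iy_N,\qquad Nh.$$
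These paths converge to the broken line $C_\infty$ with vertices $-\pi$, $-\pi+iy_0$, $\pi+iy_0$, $\pi$.

\emph{Size of the integrand.} On the vertical sides of $C_N$ we have $\cos M\alpha=-\cosh My$, because $N$ is odd. As $\cos\pi\delta\geq0$, the denominator has modulus at least $\frac12e^{My}$ there. On the horizontal side,
\begin{equation}\label{eq:kernel}
\frac1{\cos M\alpha-\cos\pi\delta}=2e^{i\pi\alpha/h}(1+o(1))
\end{equation}
uniformly. By Theorem \ref{teo:asymptotics}(2), the modulus of the integrand is thus at most $\exp\big((\Psi(\alpha)+o(1))/h\big)$ uniformly on $C_N$, where
$$\Psi(\alpha)=nR(\cos\alpha)+\frac k2xy-\pi y.$$
This function is continuous on $\mc$ and equals $\re\Phi$ on $\overline\Sigma$.

We claim that $\alpha_0$ is the only maximum point of $\Psi$ on $C_\infty$. Along the horizontal side $\Psi$ is strictly concave, since $\re\Phi''<0$, and it is critical at $\alpha_0$. On the vertical sides, \eqref{eq:sides} gives, for $0\leq y\leq y_0$,
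$$\Psi(\pm\pi+iy)=\frac\pi2(n\pm k-2)\,y\leq\frac\pi2(n+k-2)\,y_0=\Psi(\pi+iy_0)<\Psi(\alpha_0).$$
This proves the claim.

Choose $\eta>0$ such that the closed disc of radius $2\eta$ about $\alpha_0$ lies in $\Sigma\cap\{y>0\}$. By the claim there is $\epsilon>0$ such that the part of $C_N$ outside the segment $\beta_N+[-\eta,\eta]$ contributes
$$O\left(e^{(\re\Phi(\alpha_0)-\epsilon)/h}\right).$$

\emph{The main term.} On that segment, by \eqref{eq:kernel}, the integrand is
$$2\sin\alpha\ e^{\Phi_N(\alpha)/h}(1+o(1)).$$
There is $\kappa>0$ such that $\re\Phi_N''\leq-2\kappa$ on the disc for large $N$. Hence
$$\re\big(\Phi_N(\beta_N+t)-\Phi_N(\beta_N)\big)\leq-\kappa t^2\qquad(-\eta\leq t\leq\eta).$$
Substitute $t=\sqrt h\,s$. By dominated convergence, the segment contributes
$$2\sqrt h\ e^{\Phi_N(\beta_N)/h}\left(\sin\alpha_0\int_\mr e^{\Phi''(\alpha_0)s^2/2}\,ds+o(1)\right).$$
The Gaussian integral is not zero, and $\sin\alpha_0\neq0$ because $y_0>0$. Since $\Phi_N(\beta_N)\to\Phi(\alpha_0)$, this term dominates, and $h\log|I_N|\to\re\Phi(\alpha_0)$.
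\end{proof}

A \emph{vertex sum} of two trivalent graphs is formed by removing a small ball around one vertex of each, and gluing the two remaining balls so that the three pairs of loose ends match.

\begin{cor}\label{cor:sums}
Every graph obtained from hyperbolic twisted ladders by iterated vertex sums is hyperbolic and satisfies the limit formula of Theorem \ref{teo:main} for each $\delta\in[-\frac12,\frac12]$. In particular it satisfies Conjecture \ref{conj:vdv}.
\end{cor}
\begin{proof}
Let $\Gamma$ be a vertex sum of hyperbolic graphs $\Gamma'$ and $\Gamma''$. Its outside is obtained by gluing their outsides along a totally geodesic thrice punctured sphere. Every homeomorphism between two such spheres is isotopic to an isometry. So $\Gamma$ is hyperbolic, hence non-split, and the volumes add.

The skein space of a ball with three boundary points colored $N-1$ has dimension one. Therefore $|J_N(\Gamma)|=|J_N(\Gamma')|\,|J_N(\Gamma'')|/|\vartheta_N|$, and by Theorem \ref{teo:asymptotics}(3) the growth rates add too. The statement follows from Theorem \ref{teo:vc} by induction.
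\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} J.~E. Andersen, S.~K. Hansen, \emph{Asymptotics of the quantum invariants for surgeries on the figure 8 knot}, J. Knot Theory Ramifications 15 (2006), 479--548.
\bibitem{Be} G. Belletti, \emph{An upper bound conjecture for the Yokota invariant}, arXiv:2002.01904.
\bibitem{BDKY} G. Belletti, R. Detcherry, E. Kalfagianni, T. Yang, \emph{Growth of quantum $6j$-symbols and applications to the volume conjecture}, J. Differential Geom. 120 (2022), 199--229.
\bibitem{BY} G. Belletti, T. Yang, \emph{Asymptotics of quantum $6j$-symbols and generalized hyperbolic tetrahedra}, arXiv:2308.13864.
\bibitem{CM} Q. Chen, J. Murakami, \emph{Asymptotics of quantum $6j$ symbols}, arXiv:1706.04887.
\bibitem{CY} Q. Chen, T. Yang, \emph{Volume conjectures for the Reshetikhin--Turaev and the Turaev--Viro invariants}, Quantum Topol. 9 (2018), 419--460.
\bibitem{Co} F. Costantino, \emph{$6j$-symbols, hyperbolic structures and the volume conjecture}, Geom. Topol. 11 (2007), 1831--1854.
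\bibitem{CGV} F. Costantino, F. Gu\'eritaud, R. van der Veen, \emph{On the volume conjecture for polyhedra}, Geom. Dedicata 179 (2015), 385--409.
\bibitem{HHMP} D. Heard, C. Hodgson, B. Martelli, C. Petronio, \emph{Hyperbolic graphs of small complexity}, Experiment. Math. 19 (2010), 211--236.
\bibitem{Ka} R.~M. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997), 269--275.
\bibitem{KR} A.~N. Kirillov, N.~Yu. Reshetikhin, \emph{Representations of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links}, in: Infinite-dimensional Lie algebras and groups, World Scientific, 1989, 285--339.
\bibitem{KLS} R. Koekoek, P.~A. Lesky, R.~F. Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.
\bibitem{MV} G. Masbaum, P. Vogel, \emph{$3$-valent graphs and the Kauffman bracket}, Pacific J. Math. 164 (1994), 361--381.
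\bibitem{MM} H. Murakami, J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001), 85--104.
\bibitem{NZ} W.~D. Neumann, D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.
\bibitem{SZ} V. Spiridonov, A. Zhedanov, \emph{Zeros and orthogonality of the Askey--Wilson polynomials for $q$ a root of unity}, Duke Math. J. 89 (1997), 283--305.
\bibitem{Th} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.
\bibitem{Va} R. van der Veen, \emph{The volume conjecture for augmented knotted trivalent graphs}, Algebr. Geom. Topol. 9 (2009), 691--722.
\bibitem{YL} C.~N. Yang, T.~D. Lee, \emph{Statistical theory of equations of state and phase transitions I}, Phys. Rev. 87 (1952), 404--409.
\bibitem{YLV} A.~P. Yutsis, I.~B. Levinson, V.~V. Vanagas, \emph{Mathematical apparatus of the theory of angular momentum}, Israel Program for Scientific Translations, 1962.
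\bibitem{Za} D. Zagier, \emph{The dilogarithm function}, in: Frontiers in number theory, physics, and geometry II, Springer, 2007, 3--65.
\end{thebibliography}

\end{document}
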